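\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Globally generated vector bundles]{Globally generated vector bundles on $\PP^1\times\PP^1\times\PP^1$ with first Chern class at most $(2,2,2)$}
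\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks and Chern classes of all globally generated vector bundles without trivial factor on $\PP^1\times\PP^1\times\PP^1$ with $c_1=(a_1,a_2,a_3)$, $1\le a_i\le 2$. We sort these bundles into irreducible families and describe them by direct sums and monads. The method is to replace a bundle by a line bundle on a smooth surface, which is a K3 surface when $c_1=(2,2,2)$.
\end{abstract}

\maketitle

\section{Introduction}

Lists of globally generated vector bundles with small first Chern class are available on projective spaces \cite{SU,ACM1,ACM2}, on the quadric surface \cite{BHM2,Oh} and on $\PP^1\times\PP^2$ \cite{BHM3}. The threefold $X=\PP^1\times\PP^1\times\PP^1$ was taken up by Ballico, Huh and Malaspina \cite{BHM}, in the range $c_1=(a_1,a_2,a_3)$ with $a_i\le 2$. Their main theorem covers $c_1=(1,1,1)$ and $(2,1,1)$ in every rank, and $c_1=(2,2,1)$ in rank two. For $(2,2,1)$ in higher rank, and for the anticanonical class $(2,2,2)$, they bound the rank and treat some values of $c_2$. Related work on $X$ concerns arithmetically Cohen--Macaulay bundles of rank two \cite{CFM} and instanton bundles \cite{AM}. In this paper we settle the whole range $a_i\le 2$ in every rank.

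We work over $\CC$. Let $t_i$ be the class of a fibre of the projection $\pi_i:X\to\PP^1$, and let $H=t_1+t_2+t_3$. We write $(a_1,a_2,a_3)$ for the divisor class $\sum a_it_i$, and $c_2=e=(e_1,e_2,e_3)$ where $e_i=c_2\cdot t_i$. Put
\[
d=e_1+e_2+e_3,\qquad q(e)=d^2-2(e_1^2+e_2^2+e_3^2).
\]
For a globally generated bundle of rank $r$, let $s$ be the number of connected components of its associated curve, the dependency locus of $r-1$ general sections. We call $(c_1,c_2,c_3,s)$ the \emph{type} of the bundle. Bundles with some $a_i=0$ are pulled back from the quadric surface \cite[Proposition 2.2]{BHM}, so we assume $a_i\ge1$.

\begin{theorem}\label{main}
Let $2\ge a_1\ge a_2\ge a_3\ge1$. The Chern classes of the globally generated vector bundles on $X$ of rank $r\ge2$, with $c_1=(a_1,a_2,a_3)$ and no trivial factor, are exactly the following.
\begin{enumerate}
\item[(i)] $c_1=(a,b,1)$. With $m=ae_1+be_2-e_3$, we have $c_2\ne0$, $c_3=2e_1e_2-m$ and
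\begin{gather*}
0\le e_1\le 2b,\qquad 0\le e_2\le 2a,\\
0\le m\le 2e_1e_2,\qquad 0\le 2ab-m\le 2(2b-e_1)(2a-e_2).
\end{gather*}
If $a=b=2$, then in addition $e_3\notin\{1,7\}$.
\item[(ii)] $c_1=(2,2,2)$. Either $c_3$ is even and
\begin{equation}\label{ord}
2\le e_1,e_2,e_3\le 6,\qquad \max\{0,\,4d-48\}\le c_3\le \frac{q(e)-11}{4},
\end{equation}
or $(e_1,e_2,e_3;c_3)$ is, up to a permutation of the $e_i$, one of
\begin{equation}\label{spec}
\begin{gathered}
(0,2,2;0),\ (0,4,4;0),\ (0,6,6;0),\ (2,2,8;0),\ (2,2,4;4),\ (2,4,6;8),\\
(4,4,4;12),\ (4,4,8;16),\ (4,6,6;20),\ (6,6,8;32),\ (8,8,8;48),\\
(2,2,3;2),\ (2,4,5;6),\ (3,3,4;6),\ (3,4,6;10),\ (4,5,5;14),\ (5,6,6;22).
\end{gathered}
\end{equation}
\end{enumerate}
For these Chern classes, $s$ and $r$ take exactly the following values.
\begin{itemize}
\item If $c_3>0$, then $s=1$. We have $3\le r\le (e_1+1)(e_2+1)-m$ in case {\rm(i)}, and $3\le r\le 2+c_3/2$ in case {\rm(ii)}.
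\item If $c_3=0$, then $2\le r\le s+1$, and $s=1$ with three exceptions. In case {\rm(i)} with $e_1e_2=0$ we have $s=e_1+e_2$. In case {\rm(ii)} with $e_1e_2e_3=0$ we have $s=d/4$. In case {\rm(ii)} with $e=(4,4,4)$ both $s=1$ and $s=2$ occur.
\end{itemize}
The bundles of any given type and rank form a single irreducible family.
\end{theorem}

The last assertion means that they are, up to isomorphism, exactly the restrictions to the slices $X\times\{t\}$ of one vector bundle on $X\times T$, with $T$ an irreducible variety. Up to permutations, the theorem gives $35$ types for $c_1=(2,2,1)$ and $105$ types for $c_1=(2,2,2)$.

To describe the bundles we use a reduction from \cite{SU,ACM1}. Call a globally generated bundle $\Ee$ \emph{maximal} if $H^0(\Ee^\vee)=H^1(\Ee^\vee)=0$. Every globally generated bundle without trivial factor is the quotient of a maximal one by a trivial subbundle. If $\Ee$ is maximal with $0\le a_i\le2$, then $\Ee\oplus\bigoplus_i\Oo_X(t_i)^{2-a_i}$ is maximal with $c_1=(2,2,2)$, so it is enough to treat this first Chern class.

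For a globally generated bundle $\Ee$, let $P(\Ee)$ be the dual of the kernel of $H^0(\Ee)\otimes\Oo_X\to\Ee$. On maximal bundles with $c_1=(2,2,2)$ the operation $P$ is an involution which replaces $d$ by $24-d$. So we may also assume $d\le12$. Write $x^{\pm}=\max\{\pm x,0\}$.

\begin{theorem}\label{desc}
Let $\Ee$ be a maximal bundle of rank $r$ with $c_1=(2,2,2)$ and $d\le12$. Up to a permutation of the factors of $X$, one of the following holds.
\begin{enumerate}
\item $\Ee\cong P(\Oo_X(n))\oplus\Oo_X(2H-n)$ with $n\in\{0,1,2\}^3$ and $n_1+n_2+n_3\le3$.
\item $\Ee$ is one of the three bundles
\begin{gather*}
\Oo_X(1,0,0)\oplus\Oo_X(0,1,0)\oplus\Oo_X(1,1,2),\\
\Oo_X(1,0,0)\oplus P(\Oo_X(1,1,0))\oplus\Oo_X(0,1,2),\\
\Oo_X(0,0,1)\oplus P(\Oo_X(1,1,0))\oplus\Oo_X(1,1,1).
\end{gather*}
\item $\Ee$ or $P(\Ee)$ is the cokernel of a nowhere vanishing map $\Oo_X(1,-2,-2)\to\Oo_X(1,0,0)^{3}$.
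\item $\Ee\cong\varphi^*\Omega_{\PP^3}(2)$ for a morphism $\varphi:X\to\PP^3$ with $\varphi^*\Oo(1)\cong\Oo_X(H)$.
\item The inequalities \eqref{ord} hold, $s=1$, and $\Ee$ is the cohomology of a monad $\Bb^{-1}\to\Bb^0\to\Bb^1$. Put $u_i=e_i-r$, $v_i=d-e_i-r-2$ and $w=d-r-6$. If $\Ee$ is general in its family, then
\begin{align*}
\Bb^{-1}&=\textstyle\bigoplus_i\Oo_X(t_i)^{u_i^+},\\
\Bb^{0}&=\textstyle\bigoplus_i\Oo_X(t_i)^{u_i^-}\oplus\bigoplus_i\Oo_X(H-t_i)^{v_i^+}\oplus\Oo_X(H)^{w^-},\\
\Bb^{1}&=\textstyle\bigoplus_i\Oo_X(H-t_i)^{v_i^-}\oplus\Oo_X(H)^{w^+}.
\end{align*}
For arbitrary $\Ee$ the terms are the same, except that each of the seven line bundles may have to be added once to two adjacent terms.
\end{enumerate}
\end{theorem}

The hypothesis ``no trivial factor'' is weaker than indecomposability, and for $r\ge3$ we do not determine which families have indecomposable members. In rank two we do, and this supplies the case missing from the rank two list of \cite[Theorem 1.1]{BHM}.

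\begin{corollary}\label{rank2}
An indecomposable globally generated bundle of rank two with $c_1=(2,2,2)$ and invariants $(s;e_1,e_2,e_3)$ exists if and only if either
\[
s=1,\qquad 2\le e_1,e_2,e_3\le6,\qquad 7\le d\le12,
\]
or the invariants are $(1;2,2,8)$, $(2;0,4,4)$, $(2;4,4,4)$ or $(3;0,6,6)$, up to a permutation of the $e_i$.
\end{corollary}

Where \cite{BHM} studies the curve on which $r-1$ sections become dependent, we study the surface on which $r$ sections do. The bundle is recovered from a line bundle on this surface by an elementary transformation, as in the Lazarsfeld--Mukai construction \cite{La}. The idea of producing curves on K3 surfaces with prescribed Picard lattice is due to Mori \cite{Mo}. It has been used for weak Fano blow-ups and bundles over Fano threefolds of Picard number one; see for instance \cite{ArCM,FHI}. Our irreducibility proof adapts the usual argument for lattice polarized K3 surfaces \cite{Do}. For $r=2$ and $d\ge8$, the general monad in Theorem \ref{desc} is a twist of the instanton monad of \cite{AM}.

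Section 2 sets up the correspondence with surfaces, and Section 3 treats $c_1=(a,b,1)$. The remaining sections treat $c_1=(2,2,2)$. Section 4 gives the numerical restrictions, Section 5 proves existence and irreducibility in the range \eqref{ord}, and Section 6 describes the bundles and concludes the proofs.

\section{Preliminaries}

Fix $L=(a_1,a_2,a_3)$ with $1\le a_i\le2$. A smooth surface $S\in|L|$ is connected, it has $H^1(\Oo_S)=0$, and $-K_S=(2H-L)|_S$ is nef. For $R\in\Pic S$ we write $h^i(R)=h^i(\Oo_S(R))$. The \emph{multidegree} of $R$ is $(Rt_1,Rt_2,Rt_3)$, and its \emph{degree} is $RH$.

By a \emph{pair} $(S,C)$ we mean a smooth surface $S\in|L|$ with a class $C\in\Pic S$ such that both $C$ and $D:=L|_S-C$ are globally generated. The letter $D$ always has this meaning. Note that $(S,D)$ is again a pair. If $V\subseteq H^0(\Oo_S(C))$ generates $\Oo_S(C)$, we define a bundle $\Ee=\Ee_{S,C,V}$ of rank $\dim V$ by
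\begin{equation}\label{seq1}
0\to\Ee^\vee\to V\otimes\Oo_X\to\Oo_S(C)\to0.
\end{equation}
The kernel is locally free because $\Oo_S(C)$ has homological dimension one. Dualizing gives
\begin{equation}\label{seq2}
0\to V^\vee\otimes\Oo_X\to\Ee\to\Oo_S(D)\to0.
\end{equation}

\begin{proposition}\label{corr}
The bundles $\Ee_{S,C,V}$ are exactly the globally generated bundles with $c_1=L$ and no trivial factor. Their Chern classes are given by $e_i=Ct_i$ and $c_3=C^2$. If $C\ne0$, then $s=1+h^1(\Ee(-L))$, and this is the number of components of a smooth member of $|C|$.
\end{proposition}

\begin{proof}
A globally generated bundle has no trivial factor if and only if its dual has no sections. By \eqref{seq1}, \eqref{seq2} and $H^1(\Oo_X)=0$, the bundle $\Ee_{S,C,V}$ is globally generated, has $c_1=L$ and has no trivial factor.

Conversely, let $\Ee$ be such a bundle, of rank $r$, and let $\sigma:\Oo_X^r\to\Ee$ be general. By the Bertini theorem for degeneracy loci, the locus where $\sigma$ has corank at least two is empty, its expected codimension being four, and $S=\{\det\sigma=0\}$ is smooth. The cokernels of $\sigma^\vee$ and $\sigma$ are therefore globally generated line bundles on $S$. Their product is $\Oo_S(L)$, as one sees by taking determinants on $S$. This gives \eqref{seq1}, and $V\to H^0(\Oo_S(C))$ is injective because $H^0(\Ee^\vee)=0$.

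The Chern classes follow from \eqref{seq1} and Grothendieck--Riemann--Roch. If $C\neq 0$, the associated curve $Y$ is nonempty and fits into
\[
0\to\Oo_X^{r-1}\to\Ee\to\Ii_Y(L)\to0.
\]
Since $H^1(\Oo_X(-L))=H^2(\Oo_X(-L))=0$, this sequence and \eqref{seq2} give
$s-1=h^1(\Ii_Y)=h^1(\Ee(-L))=h^1(-C)$. As $H^1(\Oo_S)=0$, the last assertion follows.
\end{proof}

We may thus speak of the type of a pair. The case $C=0$ is the case $\Ee=\Oo_X(L)$.

\begin{lemma}\label{ranks}
Let $(S,C)$ be a pair with $C\ne0$.
\begin{enumerate}
\item If $C^2>0$, then $s=1$ and $h^0(C)=\chi(\Oo_S(C))$. Generating subspaces of dimension $r$ exist exactly for $3\le r\le h^0(C)$.
\item If $C^2=0$, then $C=sF$, where $|F|$ is a base point free pencil with connected fibres, and $h^0(C)=s+1$. Generating subspaces of dimension $r$ exist exactly for $2\le r\le s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the classes $C$ and $C-K_S$ are nef and big, so Kawamata--Viehweg vanishing applies. In (2) the system $|C|$ maps $S$ onto a curve, and the base of its Stein factorization is $\PP^1$ because $H^1(\Oo_S)=0$. In both cases the least dimension of a generating subspace is one more than the dimension of the image of $S$.
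\end{proof}

\begin{remark}\label{fam}
By \eqref{seq1}, the bundle $\Ee_{S,C,V}$ is maximal if and only if $V=H^0(\Oo_S(C))$. We then denote it by $\Ee_{S,C}$. The snake lemma applied to \eqref{seq2} gives $P(\Ee_{S,C})\cong\Ee_{S,D}$.

Again by \eqref{seq1}, $\Ee_{S,C,V}$ is the quotient of $\Ee_{S,C}$ by a trivial subbundle. Conversely, every such quotient has no trivial factor and has the same type as $\Ee_{S,C}$. The trivial subbundles of given rank form an open subset of a Grassmannian of $H^0(\Ee_{S,C})$, a space of dimension $h^0(C)+h^0(D)$.

We shall see in Sections 3 and 4 that the type of $(S,C)$ determines the type of $(S,D)$. So this dimension depends only on the type. By passing to an open subset of a Grassmann bundle, we see that it suffices to prove the irreducibility in Theorem \ref{main} for maximal bundles.
\end{remark}

\section{Case of $c_1=(a,b,1)$}

Let $Q=\PP^1\times\PP^1$ be the product of the first two factors. The non-integral curves have codimension two in $|\Oo_Q(2,2)|$. Hence a general pencil in this system has only integral members, and its base locus $W$ consists of eight distinct points. Let $\Sigma$ be the blow-up of $Q$ at $W$, with exceptional curves $\ell_j$, $j\in W$. Then $|-K_\Sigma|$ is a base point free pencil of integral curves of arithmetic genus one.

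\begin{lemma}\label{rat}
Let $J\subseteq W$ have $m$ elements. Let $\alpha,\beta\ge0$ satisfy $m\le2\alpha\beta$ and $(\alpha,\beta,m)\ne(2,2,7)$. Then $R=\alpha t_1+\beta t_2-\sum_{j\in J}\ell_j$ is globally generated on $\Sigma$.
\end{lemma}

\begin{proof}
We may assume $m>0$ and $\alpha\ge\beta\ge1$. Write $K=K_\Sigma$.

\quad(a) Assume $\beta=1$ and $m=2\alpha$. Then $R^2=0$, $-KR=2$ and $h^0(R)\ge2$. Since $Rt_1=1$, every component $\Gamma$ of a member of $|R|$ is smooth and rational. It is therefore not a member of $|-K|$, and so $-K\Gamma\ge1$. A member through a very general point has a component with $\Gamma^2\ge0$, that is, with $-K\Gamma\ge2$. This member is thus integral. As $R^2=0$, it is disjoint from every other member, so $R$ is globally generated.

\quad(b) If $(\alpha,\beta,m)=(2,2,8)$, then $R=-K$. In all remaining cases $R^2>0$ and $-KR\ge2$. Moreover $R$ is the sum of a nef class and some curves $\ell_j$. For $\beta=1$ this follows from (a) after adding a point to $J$ if $m$ is odd. For $\beta\ge2$ we have
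\[
R=-K+(\alpha-2)t_1+(\beta-2)t_2+\textstyle\sum_{j\notin J}\ell_j.
\]
Since $R\ell_j\ge0$ for all $j$, the class $R$ is nef and big. Hence $h^1(R+K)=0$, and the sections of $R$ on any member of $|-K|$ lift to $\Sigma$. A line bundle of degree at least two on such a curve is globally generated, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(i)}]
\quad(a) \emph{Necessity.} A surface $S\in|L|$ has an equation $z_0f+z_1g=0$ with $f,g\in H^0(\Oo_Q(a,b))$. By the Jacobian criterion it is smooth if and only if $Z=\{f=g=0\}$ consists of $2ab$ reduced points. Then $S$ is the blow-up of $Q$ at $Z$, and $t_3=at_1+bt_2-\sum_{j\in Z}\ell_j$ on $S$.

Let $(S,C)$ be a pair. Since $L\ell_j=1$, we have $C\ell_j\in\{0,1\}$. So there is a subset $J\subseteq Z$, say with $m$ elements, such that
\begin{equation}\label{CD}
C=e_2t_1+e_1t_2-\sum_{j\in J}\ell_j,\qquad D=(2a-e_2)t_1+(2b-e_1)t_2-\sum_{j\in Z\setminus J}\ell_j.
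\end{equation}
This gives $e_3=ae_1+be_2-m$, $c_3=2e_1e_2-m$ and $\chi(\Oo_S(C))=(e_1+1)(e_2+1)-m$. The inequalities in (i) say that $0\le m\le2ab$, and that $C$ and $D$ have nonnegative squares and nonnegative products with $t_1$ and $t_2$.

If $a=b=2$, a general member of $|t_3|$ is an elliptic curve. Neither $C$ nor $D$ can have degree one on it, so $e_3\ne1,7$.

Suppose $c_3=0$. If $e_1e_2=0$, then $C$ is $e_2t_1$ or $e_1t_2$, and $s=e_1+e_2$. Otherwise $m>0$, so $C\ell_j=1$ for some $j$ and $s=1$. In particular the Chern classes determine the types of $(S,C)$ and $(S,D)$. The ranks are given by Lemma \ref{ranks}.

\quad(b) \emph{Existence.} If $b=2$, take $Z=W$. If $b=1$, take any $2a$ points $Z\subset W$. By step (a) of Lemma \ref{rat}, they are the transversal intersection of two curves of bidegree $(a,1)$. In both cases the blow-up $S$ of $Z$ is a smooth member of $|L|$ dominated by $\Sigma$. Define $C$ and $D$ by \eqref{CD}. They are globally generated on $\Sigma$ by Lemma \ref{rat}, hence also on $S$.

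\quad(c) \emph{Irreducibility.} After exchanging $C$ and $D$ we may assume $m\le ab$. Then $J$ imposes independent conditions on $|\Oo_Q(a,b)|$. This is clear for $m\le2$. For $a=b=2$, at most four points of $\PP^3$ can fail to do so on quadrics only if they are four collinear points, and then their line would lie in $Z$. Hence the data $(J,f,g)$, with $J$ ordered, form an open subset of a vector bundle over an open subset of $Q^m$. This irreducible variety carries a family containing all pairs of the given type. Since $h^0(C)$ and $h^0(D)$ are constant, the bundles $\Ee_{S,C}$ and $\Ee_{S,D}$ form families over it. Now use Remark \ref{fam}.
\end{proof}

\begin{remark}
For $c_1=(2,2,1)$ and $e_1\le e_2$, the possible $c_2\neq0$ are
\begin{gather*}
(0,1,2),\ (0,2,4),\ (0,3,6),\ (1,4,2),\ (2,4,4),\ (3,4,6),\ (4,4,8),\ (2,2,0),\ (2,2,8),\\
(1,1,k),\ (3,3,k+2)\quad\text{with } 2\le k\le4,\\
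(1,2,k),\ (1,3,k),\ (2,2,k),\ (2,3,k)\quad\text{with } 2\le k\le6.
\end{gather*}
For $c_1=(2,1,1)$ and $e_1=1$, the conditions are $|e_2-e_3|\le2$ and $2\le e_2+e_3\le6$. These restrictions have to be added to the last entry of \cite[Theorem 1.1(iv)]{BHM}.
\end{remark}

\section{Case of $c_1=(2,2,2)$: numerical restrictions}

From now on $L=2H$, so a smooth $S\in|L|$ is a K3 surface. We use the following facts from \cite{SD} and \cite[Chapter 2]{Hu}. If $R^2\ge-2$, then $R$ or $-R$ is effective. The moving part of a complete linear system is base point free. A primitive nef class of square zero is an elliptic pencil. A nef class which is not globally generated has the form $kF+\Gamma$, where $k\ge2$, $F$ is an elliptic pencil, and $\Gamma$ is a smooth rational curve with $F\Gamma=1$.

On $S$ we have $t_i^2=0$ and $t_it_j=2$ for $i\ne j$. Let $N=\bigoplus\ZZ t_i$, a lattice of signature $(1,2)$. A class $n=(n_1,n_2,n_3)\in N$ has multidegree $2(n_2+n_3,\,n_1+n_3,\,n_1+n_2)$ and square $4(n_1n_2+n_1n_3+n_2n_3)$.

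If $R\in\Pic S$ has multidegree $x=(x_1,x_2,x_3)$, its orthogonal projection to $N\otimes\RR$ is $\bar R=\frac14\sum_i(x_j+x_k-x_i)t_i$, where $\{i,j,k\}=\{1,2,3\}$. We have
\begin{equation}\label{qform}
4\bar R^2=q(x)=4x_jx_k-(x_j+x_k-x_i)^2\le\tfrac13(x_1+x_2+x_3)^2.
\end{equation}
Define
\[
\delta(R)=q(x)-4R^2=-4(R-\bar R)^2.
\]
Then $\delta(kR+n)=k^2\delta(R)$ for $k\in\ZZ$ and $n\in N$. By a \emph{conic} we mean an effective divisor $\Gamma$ with $\Gamma^2=-2$ whose multidegree is a permutation of $(1,1,0)$.

\begin{lemma}\label{delta}
Let $R\in\Pic S\setminus N$. Then $\delta(R)\ge11$, unless $\pm R$ is congruent modulo $N$ to a line or a conic, in which case $\delta(R)$ is $7$ or $8$ respectively. In particular $\Pic S/N$ is torsion free.
\end{lemma}

\begin{proof}
The multidegrees of the classes in $N$ are the vectors $2y$ with $y_1+y_2+y_3$ even. After replacing $R$ by $\pm R+n$ and permuting the factors, we may therefore assume that its multidegree is one of
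\[
(0,0,0),\quad(2,0,0),\quad(1,0,0),\quad(1,1,0),\quad(1,-1,0),\quad(1,1,-1).
\]
The values of $q$ are $0,-4,-1,0,-4,-5$. If $R^2\le-4$, we get $\delta(R)\ge11$.

Otherwise $R$ or $-R$ is effective and nonzero, which excludes the first vector and the last two. An effective divisor of multidegree $(2,0,0)$ is a sum of two lines which are equal or disjoint, so its square is at most $-4$. In multidegree $(1,0,0)$ the divisor is a line. In multidegree $(1,1,0)$ it is a smooth rational curve or a sum of two distinct lines, so $R^2\le-2$, and it is a conic.
\end{proof}

Each $|t_i|$ is an elliptic pencil on $S$. A globally generated class $M$ cannot have degree one on its general fibre. If $Mt_i=0$, then $M$ is pulled back by $\pi_i$. Hence:
\begin{equation}\label{two}
\text{a globally generated $M$ is a multiple of some $t_i$, or has $Mt_i\ge2$ for all $i$.}
\end{equation}

For a pair $(S,C)$, the class $D$ has multidegree $(8-e_1,8-e_2,8-e_3)$, and
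\[
D^2=c_3+48-4d,\qquad\delta(D)=\delta(C).
\]
If $C\notin N$, then \eqref{two} applied to $C$ and $D$ gives $2\le e_i\le6$.

\begin{lemma}\label{small}
Let $(S,C)$ be a pair. The following hold up to permuting the factors and exchanging $C$ and $D$.
\begin{enumerate}
\item If $C\in N$, then $C\in\{0,1,2\}^3$, or $C=(-1,2,2)$ and $D=3t_1$.
\item If $C\equiv kR\pmod N$ with $k\ge1$ and $\delta(R)\in\{7,8\}$, then $k=1$ and $C$ is one of
\[
t_1+t_2-\ell,\qquad 2t_1+t_2-\ell,\qquad H-\Gamma,
\]
where $\ell$ is a line of multidegree $(0,0,1)$ and $\Gamma$ is a conic of multidegree $(1,1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $C=n\notin\{0,1,2\}^3$, we may assume $n_1<0$. From $0\le e_i\le8$ we get $n_2,n_3\ge1$ and $n_2+n_3\le4$. Then $C^2\ge0$ gives
\[
|n_1|(n_2+n_3)\le n_2n_3\le\tfrac14(n_2+n_3)^2\le n_2+n_3.
\]
Equality holds throughout, so $n=(-1,2,2)$.

(2) If $\delta(R)=7$, we may assume $C=n-k\ell$. Since $D\ell\ge0$, we have $n_3+2k=C\ell\le2$. Since $e_1,e_2\ge2$, we have $n_1,n_2\ge1-n_3$. Thus
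\[
6\ge e_3=2(n_1+n_2)-k\ge4(1-n_3)-k\ge7k-4.
\]
It follows that $k=1$, $n_3=0$, $n_1,n_2\ge1$ and $n_1+n_2\le3$.

If $\delta(R)=8$, we may assume $C=n-k\Gamma$. The class $\Gamma'=t_3-\Gamma$ has square $-2$ and multidegree $(1,1,0)$, so it is also a conic. The numbers $C\Gamma=n_1+n_2+2k$ and $C\Gamma'=n_1+n_2-2k$ lie between $0$ and $2H\Gamma=4$. Hence $k=1$ and $n_1+n_2=2$. Now $e_1=2(n_2+n_3)-1$ and $e_2=2(n_1+n_3)-1$ lie in $\{3,5\}$ and are congruent modulo $4$. So $n_1=n_2=1$ and $n_3\in\{1,2\}$. This means $C=H-\Gamma$ or $D=H-\Gamma'$.
\end{proof}

\begin{proposition}\label{nec}
The type of every pair with $C\ne0$ is among those listed in Theorem \ref{main} for case {\rm(ii)}. If $C\notin N$ and $s\ge2$, then $C=2F$ and $D=2F'$ for elliptic pencils $F,F'$ of multidegree $(2,2,2)$ with $F+F'=H$.
\end{proposition}

\begin{proof}
If $\delta(C)\ge11$, then $C\notin N$, and the inequalities $C^2\ge0$ and $D^2\ge0$ give \eqref{ord}. Otherwise Lemmas \ref{delta} and \ref{small} apply. Part (1) of Lemma \ref{small} gives the first two rows of \eqref{spec}, and part (2) gives the last row.

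Assume $C^2=0$ and write $C=sF$. If $C\in N$, then $C$ is a multiple of some $t_i$, and $s=d/4$, or it is a permutation of $(-1,2,2)$. The latter class is primitive in $\Pic S$ by Lemma \ref{delta}, so it has $s=1$.

If $C\notin N$ and $s\ge2$, then \eqref{two} gives $e_i\ge2s$, while $D^2\ge0$ gives $d\le12$. So $s=2$ and $e=(4,4,4)$. The class $F'=H-F$ has square zero and degree six. Hence $h^0(F')\ge2$ and $h^0(D)=h^0(2F')\ge3$. The same argument therefore applies to $D$ and shows that $F'$ is an elliptic pencil.
\end{proof}

In particular the type of $(S,C)$ determines that of $(S,D)$. The next lemma is needed for irreducibility.

\begin{lemma}\label{prim}
If $(S,C)$ satisfies \eqref{ord} and $s=1$, then $N\oplus\ZZ C$ is primitive in $\Pic S$.
\end{lemma}

\begin{proof}
Otherwise $C\equiv kR\pmod N$ with $k\ge2$, because $\Pic S/N$ is torsion free. By Lemmas \ref{delta} and \ref{small} we have $\delta(R)\ge11$. By Proposition \ref{nec} the pair $(S,D)$ also has $s=1$, so we may assume $d\le12$. Then \eqref{qform} gives
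\[
11k^2\le\delta(C)=q(e)-4c_3\le d^2/3\le48.
\]
Hence $k=2$, and so all $e_i$ are even. The same inequalities now force $e=(4,4,4)$ and $c_3=0$.

Change $R$ modulo $N$ so that $C=2R+n$ with $n\in\{0,1\}^3$. If $n$ has two or three nonzero entries, then $4R^2=(C-n)^2=-12$, which is impossible in an even lattice. If $n=t_i$, then $R$ has square $-2$ and degree four, so it is effective, but $CR=-2$. If $n=0$, then $h^0(R)\ge2$ and $h^0(C)\ge3$, contrary to $s=1$.
\end{proof}

\section{Case of $c_1=(2,2,2)$: existence and irreducibility}

Fix $e$ and an even $c_3$ satisfying \eqref{ord}, and put $\delta=q(e)-4c_3\ge11$. Let $\Lambda=N\oplus\ZZ C$ be the abstract lattice with $Ct_i=e_i$ and $C^2=c_3$. It is even, of signature $(1,3)$. Put $D=2H-C$. For $R\in\Lambda$ let $k(R)$ be the coefficient of $C$ in $R$. Then
\begin{equation}\label{prod}
RR'=\bar R\bar R'-\tfrac{\delta}{4}\,k(R)k(R').
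\end{equation}

Let $U$ be the hyperbolic plane. By \cite[Theorems 1.12.4 and 1.14.4]{Ni}, an even lattice of signature $(1,3)$ embeds primitively in $U^2\oplus E_8(-1)^2$, and any two of its primitive embeddings in $\Lambda_{K3}=U^3\oplus E_8(-1)^2$ differ by an isometry of $\Lambda_{K3}$. Fix a primitive embedding $\Lambda\subset U^2\oplus E_8(-1)^2\subset\Lambda_{K3}$. The period domain
\[
\{[\omega]\in\PP(\Lambda^\perp\otimes\CC)\ :\ \omega^2=0,\ \omega\cdot\overline{\omega}>0\}
\]
has two connected components. They are exchanged by the isometry which is $-1$ on the third copy of $U$ and the identity on its complement. Let $\Omega$ be one of them.

By the surjectivity of the period map, every point of $\Omega$ outside a countable union of hypersurfaces is the period of a marked K3 surface $S$ with $\Pic S=\Lambda$. A class $R\in\Lambda$ of square $-2$ has $k(R)\ne0$, since squares in $N$ are divisible by $4$. So $\bar R^2\ge3/4$ by \eqref{prod}, and therefore $RH=\bar RH\ne0$. After changing the marking by a sign and by reflections in such classes, which does not change the period, we may assume that $H$ is ample \cite[Chapter 8]{Hu}.

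\begin{proposition}\label{exist}
Let $S$ be a K3 surface with $\Pic S=\Lambda$ and $H$ ample.
\begin{enumerate}
\item The systems $|t_i|$ embed $S$ in $X$ as a member of $|2H|$.
\item If $k(R)=\pm1$ and $R$ is effective, then $h^1(R)=0$.
\item $(S,C)$ is a pair with $s=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi=\{x\in N\otimes\RR: x^2\ge0,\ xH>0\}$. This is a convex cone, and any two of its elements satisfy $xy\ge\sqrt{x^2y^2}$, with $xy>0$ if $x^2>0$. Let $\Gamma$ be an irreducible curve, so that $\Gamma^2\ge-2$. If $k(\Gamma)=0$, then $\Gamma^2\ge0$. If $k(\Gamma)\ne0$, then $\bar\Gamma^2\ge3/4$ by \eqref{prod}. Summing over components, we get for every effective $A\ne0$:
\begin{equation}\label{cone}
\bar A\in\Pi,\qquad\text{and}\qquad \bar A^2\ge\tfrac34\ \text{ if }k(A)\ne0.
\end{equation}

(1) By \eqref{cone}, each $t_i$ is nef and each $t_i+t_j$ with $i\neq j$ is ample. So the $|t_i|$ are elliptic pencils. They define a finite map $\psi:S\to X$ whose three projections to $\PP^1\times\PP^1$ are finite of degree two. If $\psi$ were not birational onto its image, then $t_1$ would be invariant under the involution of the double cover given by $t_2$ and $t_3$. This would give $2t_1\in\ZZ t_2+\ZZ t_3$, which is false.

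So $\psi$ is the normalization of a surface $S'\in|2H|$. Both $\omega_S$ and $\omega_{S'}$ are trivial. By duality for finite maps, the conductor ideal $\mathcal{H}om(\psi_*\Oo_S,\Oo_{S'})\subseteq\Oo_{S'}$ is isomorphic to $\psi_*\Oo_S$. It thus has a nonzero global section, so it is the unit ideal, and $S\cong S'$.

(2) Let $R=A+B$ with $A$ and $B$ effective and nonzero. Then $k(A)k(B)\le0$, and we may assume $k(A)\ne0$. By \eqref{prod} and \eqref{cone},
\begin{equation}\label{AB}
AB=\bar A\bar B+\tfrac\delta4|k(A)k(B)|\ge\bar A\bar B>0.
\end{equation}
So every $Y\in|R|$ is numerically connected, and $h^0(\Oo_Y)=1$ by Ramanujam's lemma \cite[II.12]{BHPV}. Hence $h^1(R)=h^1(-R)=0$.

(3) Let $R$ be $C$ or $D$. By \eqref{ord} we have $R^2\ge0$, and the multidegree $x$ of $R$ satisfies $2\le x_i\le6$. So $R$ is effective.

\quad\emph{Claim}: In \eqref{AB} we have $AB\ge2$.

\quad\emph{Proof of Claim}: Assume $AB=1$. Then $k(B)=0$, so $B\in N\cap\Pi$, and $\frac34B^2\le\bar A^2B^2\le1$. As $4$ divides $B^2$, we get $B^2=0$ and $RB=1$. In particular $B=(n_1,n_2,n_3)$ is primitive.

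Order the factors so that $x_1\le x_2\le x_3$. The equation $B^2=0$ reads $(n_1+n_3)(n_2+n_3)=n_3^2$, and the two factors are nonnegative and coprime. So there are integers $u,v$, not both zero, with $n_1+n_3=u^2$, $n_2+n_3=v^2$ and $n_3=-uv$. Since $-2\le x_1+x_2-x_3\le x_1$, we obtain
\[
RB=x_1u^2+(x_1+x_2-x_3)uv+x_2v^2\ge x_1(u^2-|uv|+v^2)\ge2,
\]
a contradiction. \qed

If an irreducible curve $\Gamma$ had $R\Gamma<0$, then $\Gamma^2=-2$, the class $R-\Gamma$ would be effective and nonzero, and $\Gamma(R-\Gamma)\le1$. So $R$ is nef. If it were not globally generated, then $R=kF+\Gamma$ with $F(R-F)=1$, again contrary to the Claim. Finally $s=1$ by Lemma \ref{ranks}, because $C$ is primitive.
\end{proof}

\begin{proposition}\label{irr}
The maximal bundles with the given Chern classes and $s=1$ form an irreducible family.
\end{proposition}

\begin{proof}
By Proposition \ref{nec}, a pair with these Chern classes has $s=1$ if and only if $h^1(C)=h^1(D)=0$. Let $\Mm$ be the set of all $(S,Y)$, where $(S,C)$ is such a pair and $Y\in|C|$. It is open in the scheme of relative effective divisors, with fixed numerical invariants, on the family of smooth members of $|2H|$. We give it the reduced structure; it is of finite type. As $h^0(C)$ is constant, the bundles $\Ee_{S,C}$ form a family over $\Mm$. We show that $\Mm$ is irreducible.

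\quad(a) By Lemma \ref{prim} and the uniqueness of the embedding of $\Lambda$, every such pair has a marking $H^2(S,\ZZ)\cong\Lambda_{K3}$ which takes $t_i$ and $C$ to the vectors of the same name and has period in $\Omega$. Let $\Omega^\circ\subseteq\Omega$ be the set of all periods so obtained. For $\omega\in\Omega^\circ$ let $\Mm_\omega\subseteq\Mm$ be the set of points admitting such a marking with period $\omega$.

By the global Torelli theorem, two marked pairs with the same period are related by an isomorphism preserving $t_i$ and $C$, because $H$ is ample on both. As $h^0(t_i)=2$, this isomorphism is induced by $G=\mathrm{PGL}_2^3$. So $\Mm_\omega$ is the image of $G\times|C|$, and it is irreducible.

\quad(b) Let $\omega\in\Omega^\circ$ come from $(S,C)$. By the local Torelli theorem, a small ball $\Delta\subset\Omega$ around $\omega$ carries a marked deformation of $S$ to which the line bundles $t_i$, $C$ and $D$ extend. They have no higher cohomology on $S$, so their sections extend too. After shrinking $\Delta$, the embedding in $X$ and the global generation of $C$ and $D$ persist. Hence $\Delta\subseteq\Omega^\circ$, and there is a holomorphic map
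\[
\Phi:\Delta\times G\times\PP^{h^0(C)-1}\to\Mm
\]
which sends the slice over each $\omega'\in\Delta$ onto $\Mm_{\omega'}$.

\quad(c) By Proposition \ref{exist}, the open set $\Omega^\circ$ contains the complement of a countable union of hypersurfaces in $\Omega$. So it is a connected manifold. Let $\Mm^1,\dots,\Mm^l$ be the irreducible components of $\Mm$, and put $\Omega^j=\{\omega\in\Omega^\circ:\Mm_\omega\subseteq\Mm^j\}$. These sets cover $\Omega^\circ$ by (a). They are closed analytic subsets, because $\Omega^j\cap\Delta$ is the intersection over all $(g,y)$ of the analytic sets $\{\omega':\Phi(\omega',g,y)\in\Mm^j\}$. Therefore $\Omega^j=\Omega^\circ$ for some $j$, and then $\Mm=\Mm^j$.
\end{proof}

\section{Case of $c_1=(2,2,2)$: description of the bundles}

\begin{proof}[Proof of Theorem \ref{desc}]
Write $\Ee=\Ee_{S,C}$, and let $f$ be an equation of $S$. By Section 4 and $d\le12$, the following steps cover all cases.

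\quad(a) Assume $C=n-Y$, where either $Y=\emptyset$ and $n$ is as in (1), or $C$ is one of the three classes in Lemma \ref{small}(2) and $Y$ is the line or conic. Put $n'=2H-n$. It has nonnegative entries, at least two of them nonzero, so $H^0(\Oo_X(-n'))=H^1(\Oo_X(-n'))=0$. The sequence
\[
0\to\Oo_X(-n')\xrightarrow{\ f\ }\Ii_Y(n)\to\Oo_S(C)\to0
\]
therefore identifies $H^0(\Ii_Y(n))$ with $H^0(\Oo_S(C))$.

If $Y\ne\emptyset$, then $Y$ lies in a fibre $T$ of $\pi_k$, with $k=1$ for the line and $k=3$ for the conic. It is a divisor of class $n|_T$ there. So we have
\begin{equation}\label{IY}
0\to\Oo_X(n-t_k)\to\Ii_Y(n)\to\Oo_T\to0.
\end{equation}
This sequence shows that $\Ii_Y(n)$ is globally generated and that the multiplication
\[
H^0(\Ii_Y(n))\otimes H^0(\Oo_X(n'))\to H^0(\Ii_Y(2H))
\]
is surjective. Both facts are clear if $Y=\emptyset$.

Let $\Kk$ be the kernel of the evaluation map of $\Ii_Y(n)$. By \eqref{seq1} there is an exact sequence $0\to\Kk\to\Ee^\vee\to\Oo_X(-n')\to0$. It splits because $f$ is in the image of the multiplication map. For $Y=\emptyset$ this is (1). For $Y\ne\emptyset$, the sequence \eqref{IY} gives
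\[
0\to P(\Oo_X(n-t_k))^\vee\to\Kk\to\Oo_X(-t_k)\to0.
\]
Its class lies in the cokernel of $H^0(\Oo_X(n-t_k))\otimes H^0(\Oo_X(t_k))\to H^0(\Oo_X(n))$, which is zero. Thus $\Ee\cong\Oo_X(t_k)\oplus P(\Oo_X(n-t_k))\oplus\Oo_X(n')$. Since $P(\Oo_X(t_2))\cong\Oo_X(t_2)$, this is (2).

\quad(b) Assume $C=(-1,2,2)$; the case $C=3t_1$ follows by applying $P$. Write $f=f_0x_0^2+f_1x_0x_1+f_2x_1^2$ in the coordinates of the first factor. Let $\Ff$ be the cokernel of
\[
(f_0,f_1,f_2):\Oo_X(1,-2,-2)\to\Oo_X(t_1)^3.
\]
The surjection $(x_0^2,x_0x_1,x_1^2):\Oo_X(t_1)^3\to\Oo_X(3t_1)$ has kernel $\Oo_X^2$, so it induces
\[
0\to\Oo_X^2\to\Ff\to\Oo_S(D)\to0.
\]
Since $\Hom(\Ff,\Oo_X)=0$, the two classes defining this extension are independent in the two-dimensional space $\Ext^1(\Oo_S(D),\Oo_X)=H^0(\Oo_S(C))$. So the extension is isomorphic to \eqref{seq2}, and $\Ee\cong\Ff$. The $f_i$ have no common zero because $\Ee$ is locally free. This is (3).

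\quad(c) Assume $C=2F\notin N$ and $D=2F'$, as in Proposition \ref{nec}. Choose bases $y_1,y_2$ and $z_1,z_2$ of the sections of $F$ and $F'$. The products $y_iz_j$ lift to forms $x_{ij}\in H^0(\Oo_X(H))$. These have no common zero on $S$, and $\det(x_{ij})$ vanishes on $S$.

If the determinant were identically zero, unique factorization would give $x_{ij}=\alpha_i\beta_j$ with multihomogeneous forms $\alpha_i,\beta_j$. Then $\alpha_1,\alpha_2$ would have no common zero on $S$ and would define the pencil $|F|$, contrary to $F\notin N$. So the determinant is an equation of $S$, and $\varphi=(x_{ij}):X\to\PP^3$ is a finite flat morphism. The surface $S$ is the preimage of a smooth quadric $Q'$, and $\Oo_S(C)=\varphi^*\Oo_{Q'}(2,0)$.

As $h^0(C)=3$, we get $\Ee\cong\varphi^*\Gg$, where $\Gg^\vee$ is the kernel of the evaluation map $\Oo_{\PP^3}^3\to\Oo_{Q'}(2,0)$. Now apply the construction of Proposition \ref{corr} on $\PP^3$ to $\Omega_{\PP^3}(2)$, which has rank three and Chern classes $2,2,0$. It yields a smooth quadric with twice a ruling. All such data are projectively equivalent and $\Omega_{\PP^3}(2)$ is homogeneous, so $\Gg\cong\Omega_{\PP^3}(2)$. This is (4).

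\quad(d) Assume \eqref{ord} and $s=1$, so that $r=2+c_3/2$. For $\epsilon\in\{0,1\}^3$ let $|\epsilon|$ be the sum of its entries. By Beilinson's theorem for products \cite[Theorem 0.1]{EES}, a coherent sheaf $\Ff$ on $X$ is quasi-isomorphic to a complex whose term in degree $p$ is
\[
\textstyle\bigoplus_\epsilon H^{p+|\epsilon|}(\Ff(-\epsilon))\otimes\Oo_X(-\epsilon).
\]
Apply this to $\Ee(-H)$, twist back, and use Serre duality. We obtain a complex for $\Ee$ in which $\Oo_X(\eta)$, for $\eta\in\{0,1\}^3$, occurs $h^{|\eta|-p}(\Ee^\vee(-\eta))$ times in degree $p$.

By \eqref{seq1}, this multiplicity is zero for $\eta=0$ and equals $h^{|\eta|-1-p}(C-\eta)$ for $\eta\ne0$. For reasons of degree $h^2(C-t_i)=h^0(C-H)=0$, so the complex is a monad. Riemann--Roch gives
\[
\chi(C-t_i)=-u_i,\qquad\chi(C-H+t_i)=-v_i,\qquad\chi(C-H)=-w.
\]
If $v_i<0$, then $c_3>0$, so $d\ge8$ by \eqref{ord} and \eqref{qform}, and hence $h^2(C-H+t_i)=0$. Also $h^0(C-\eta)$ and $h^2(C-\eta)$ are never both nonzero. Thus the terms are those displayed in (5), with
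\[
\xi(\eta)=\min\{h^1(C-\eta),\ h^0(C-\eta)+h^2(C-\eta)\}
\]
copies of $\Oo_X(\eta)$ added to two adjacent terms.

If $\Pic S=\Lambda$, all $\xi(\eta)$ vanish by Proposition \ref{exist}(2). By semicontinuity and Proposition \ref{irr}, they vanish for general $\Ee$. It remains to prove the following.

\quad\emph{Claim}: We always have $\xi(\eta)\le1$.

\quad\emph{Proof of Claim}: Let $Y\in|C|$ be smooth; its genus is $r-1\ge1$. Since $h^0(-\eta)=h^1(-\eta)=0$, we have $h^0(C-\eta)=h^0(\omega_Y(-\eta))$. Let $\{i,j,k\}=\{1,2,3\}$. By \eqref{qform}, $q(e)\le\min\{48,(e_j+e_k)^2\}$. As $c_3$ is even, \eqref{ord} gives
\begin{equation}\label{cbound}
c_3\le8,\qquad\text{and}\qquad c_3\le e_j+e_k\ \text{ if }\ e_j+e_k\le6.
\end{equation}

Let $\eta=t_i$ and $A=\Oo_Y(t_i)$. Then $h^1(A)=h^0(C-t_i)$ and, by Riemann--Roch, $h^0(A)=h^1(C-t_i)+2$. If $\xi(\eta)\ge2$, Clifford's theorem for $A$ and $\omega_Y\otimes A^{-1}$ gives $e_i\ge6$ and $c_3\ge e_i+2$. Then $e_j+e_k\le6$ and $c_3\ge8$, contrary to \eqref{cbound}.

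Let $\eta=t_j+t_k$. By \eqref{cbound}, $\omega_Y(-\eta)$ has degree at most one, so $h^0(C-\eta)\le1$. By \eqref{two}, a nonzero moving part has degree at least four, with equality only for the classes $t_1,t_2,t_3$. As $\eta-C$ has degree $8-d\le2$, we also get $h^2(C-\eta)=h^0(\eta-C)\le1$.

Let $\eta=H$. We may assume that $|H-C|$ has a nonzero moving part $M$. Since $H-C\notin N$, its degree $12-d$ is then greater than four. So $d\le7$ and $\chi(C-H)\ge1$. The degree of $M$ is at most six. If $M\in N$, its degree is divisible by four, so $M$ is one of the $t_i$. If $M\notin N$, then $4M^2\le12-7$ by \eqref{qform} and Lemma \ref{delta}. In both cases $M^2=0$, and $M$ is a single elliptic pencil by its degree. Hence $h^2(C-H)=2$ and $h^1(C-H)\le1$. This proves the Claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(ii)}]
The conditions are necessary by Proposition \ref{nec}, and the ranks are given by Lemma \ref{ranks}. The types satisfying \eqref{ord} with $s=1$ exist by Proposition \ref{exist}, and their maximal bundles form irreducible families by Proposition \ref{irr}.

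For the other types we may assume $d\le12$, by applying $P$. For every smooth $S$ and every $n\in\{0,1,2\}^3$, $(S,n)$ is a pair. The three bundles in Theorem \ref{desc}(2) have $(e;c_3)$ equal to $(2,2,3;2)$, $(2,4,5;6)$ and $(3,3,4;6)$. A cokernel as in (3) has $(8,2,2;0)$, and $P$ turns this into $(0,6,6;0)$. A bundle as in (4) has $(4,4,4;0)$ and rank three, and it has no trivial factor by the Euler sequence, so it has $s=2$. Hence all types occur.

By Theorem \ref{desc}, the maximal bundle of each of these types is unique in cases (1) and (2). In cases (3) and (4) the maximal bundles are parametrized by an open subset of a vector space. Remark \ref{fam} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank2}]
If $2\le e_1\le e_2\le e_3\le6$, then $|e_1+e_2-e_3|\le e_1$, so $q(e)\ge3e_1^2\ge12$ by \eqref{qform}. Thus for $c_3=0$ the conditions \eqref{ord} reduce to $2\le e_i\le6$ and $d\le12$. By Theorem \ref{main}, the rank two types are those of the corollary together with $e=(0,2,2)$ and $e=(2,2,2)$.

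A decomposable bundle has the form $\Oo_X(H+\nu)\oplus\Oo_X(H-\nu)$ with $\nu\in\{-1,0,1\}^3$, and then $e_i=2-2\nu_j\nu_k$. Among the types of the corollary this can happen only for $e=(2,2,4)$ and $(0,4,4)$, up to order, and there $e$ determines $\pm\nu$. For these two types take a nonsplit extension of $\Oo_X(2,0,1)$ by $\Oo_X(0,2,1)$, or of $\Oo_X(2,0,0)$ by $\Oo_X(0,2,2)$. It is globally generated. It is not isomorphic to the sum of its two ends, so it is indecomposable.

For $e=(0,2,2)$ the bundle is maximal, and it splits by Theorem \ref{desc}(1). For $e=(2,2,2)$ the class $H-C$ has square zero and degree six, so $h^0(\Ee(-H))=h^0(H-C)>0$ by \eqref{seq2}. A nonzero section, whose divisorial zero locus has class $\nu\ge0$, gives
\[
0\to\Oo_X(H+\nu)\to\Ee\to\Ii_T(H-\nu)\to0,
\]
where $T$ is empty or a curve, of class $\nu^2$. The sheaf $\Ii_T(H-\nu)$ is globally generated, so $\nu\in\{0,1\}^3$. If $\nu^2\ne0$, then $H-\nu$ is $0$ or some $t_i$, and its sections cannot cut out a curve. Hence $T=\emptyset$, and the sequence splits because $H^1(\Oo_X(2\nu))=0$.
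\end{proof}

\end{document}
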